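\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\vol}{\operatorname{vol}}

\title{Coarse separation and the amenable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that coarse separation has algebraic consequences even when the separating sets grow exponentially. If a finitely generated group is coarsely separated by a family of exponential growth rate $\omega$, then its amenable radical has growth rate at most $10\omega$. If the group is itself amenable, then its growth rate is at most $4\omega$, and the optimal bound $2\omega$ holds unless its F\o lner function is doubly exponential along a subsequence. The proof builds a branching random walk inside a F\o lner set and uses translates of a separating set to keep its branches apart. We also prove that, in a symmetric space of non-compact type with no $\mathbb{H}^2$ factor, the least growth rate of a coarsely separating family is exactly half the volume entropy.
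\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Stallings \cite{Sta}, a finitely generated group splits over a finite subgroup as soon as a finite set cuts its Cayley graph into two infinite pieces. Dunwoody and Swenson \cite{DS} found an analogue for separation by virtually polycyclic subgroups, and Papasoglu \cite{Pap} found one for separation of finitely presented groups by quasi-lines. Bensaid, Genevois and Tessera proposed to forget the shape of the separating sets and to keep only their volume growth. In \cite{BGT24} they proved that separating sets must grow exponentially in symmetric spaces of non-compact type other than $\mathbb{H}^2$, and in horocyclic products such as $\mathrm{Sol}$ and the lamplighter group. They then showed that separation by sets of subexponential growth detects virtually cyclic splittings of one-ended hyperbolic groups other than virtual surface groups \cite{BGT26a}, and abelian splittings of right-angled Artin groups \cite{BGT26b}.

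These results use a geometric model for the group, and they distinguish subexponential from exponential growth. In this article we work in an arbitrary finitely generated group, and we ask at what exponential rate a separating family has to grow. Fix a word metric on $G$. We write $\omega(\cZ)$ for the exponential growth rate of a family $\cZ$ of subsets, and $\omega(H)$ for that of a subgroup $H$, both measured in the metric of $G$. The definitions are recalled in Section~\ref{sec:defs}.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group, coarsely separated by a family $\cZ$.
\begin{itemize}
\item[(i)] Every amenable normal subgroup $N$ of $G$ satisfies $\omega(N)\le 10\,\omega(\cZ)$.
\item[(ii)] If $G$ is amenable, then $\omega(G)\le 4\,\omega(\cZ)$.
\end{itemize}
\end{thm}

Thus a group that is separated below the fourth root of its growth is non-amenable. The constants depend neither on the group nor on the generating set, and no finite presentation is assumed. Free groups are separated by finite sets, so amenability cannot be dropped. The bounds have the right order of magnitude: for every finitely generated amenable group $N$, the group $F_2\times N$ is coarsely separated by $N$ itself.

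\paragraph{The square-root threshold.} The lamplighter group, with a suitable generating set, is separated by a subgroup of growth rate $\omega(G)/2$; see Example~\ref{ex:lamp}. So the constant $4$ cannot be lowered beyond $2$. We reach this value under a mild condition on the F\o lner function.

\begin{thm}\label{thm:sharp}
Let $G$ be a finitely generated amenable group with $\log\log \Fol_G(n)=o(n)$. Then every family $\cZ$ that coarsely separates $G$ satisfies $\omega(G)\le 2\,\omega(\cZ)$.
\end{thm}

The condition holds for polycyclic groups \cite{Pit}. It also holds for finitely generated metabelian groups, which are quotients of subgroups of the groups $\mathbb{Z}^d\wr\mathbb{Z}^d$; see \cite{Ers} for the F\o lner functions of wreath products. It fails for some iterated wreath products, and we have not been able to remove it.

\begin{question}
Does $\omega(G)\le 2\,\omega(\cZ)$ hold for every finitely generated amenable group $G$ and every coarsely separating family $\cZ$?
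\end{question}

Half the growth rate is a familiar threshold for infinite normal subgroups of negatively curved groups; see \cite{AC} and the references there. Our separating sets need not be subgroups, and no curvature assumption is made. On the other hand, our method does not produce actions on trees, and it does not answer the questions about splittings raised in \cite{BGT26a}.

\paragraph{Strategy.} We describe the proof of Theorem~\ref{thm:main}(ii). Suppose that $Z$ separates $G$ and grows slowly. Then $Z$ fills an exponentially small part of every ball, so a random geodesic issued from a point far from $Z$ is unlikely to meet it. We run a branching random walk in which each step consists of a long random geodesic followed by a short jump across a translate of $Z$. This translate is the \emph{wall} of the new particle. As long as descendants stay behind the walls of their ancestors and outside the walls of their cousins, distinct particles occupy distinct points. Walls created recently are avoided because geodesics are random. Old walls are avoided because, by induction, the population occupies many more points than a wall contains. So the number of occupied points tends to infinity. But amenability allows the whole process to be confined to a finite set, a contradiction. For part (i), geodesics are replaced by paths to random conjugates of elements of $N$.

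The induction is an instance of Rosenfeld's counting method \cite{Ros}. Random geodesics are spread out as in the construction of flows on subperiodic trees \cite[Chapter~3]{LP}. The short jumps are reminiscent of the connecting elements in Yang's extension lemma \cite{Yang}, although we have no contracting element. Rays that escape from a separating set of subexponential growth already appear in \cite[Section~3]{BGT26b}.

\paragraph{Applications of the method.} Theorem~\ref{thm:main} gives a positive lower bound on $\omega(\cZ)$ in many groups, amenable or not.

\begin{cor}\label{cor:examples}
Let $G$ be one of the following finitely generated groups:
\begin{itemize}
\item an amenable group of exponential growth;
\item a wreath product $A\wr B$, with $A$ non-trivial and amenable and $B$ infinite;
\item a group $\mathbb{Z}^n\rtimes\Gamma$, where $\Gamma\le \mathrm{GL}_n(\mathbb{Z})$ contains a matrix with an eigenvalue off the unit circle.
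\end{itemize}
Then there is $\lambda>0$ such that every coarsely separating family has growth rate at least $\lambda$.
\end{cor}

It also yields a waist inequality.

\begin{cor}\label{cor:waist}
Let $G$ be a finitely generated amenable group, and let $f$ be a $1$-Lipschitz map from $G$ to a tree, with unbounded image. Then the family of preimages of balls of radius $1$ has growth rate at least $\omega(G)/4$. So does every codimension-one subgroup of $G$.
\end{cor}

Finally, random geodesics give the exact value of the least growth rate in symmetric spaces, where \cite{BGT24} shows that subexponential growth is impossible.

\begin{thm}\label{thm:sym}
Let $X$ be a symmetric space of non-compact type with no factor homothetic to $\mathbb{H}^2$, and let $h$ be its volume entropy. Every family that coarsely separates $X$ has growth rate at least $h/2$, and this value is attained by a horosphere.
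\end{thm}

\section{Preliminaries}

Let $G$ be a group with a finite symmetric generating set $S$. We identify $G$ with the vertex set of its Cayley graph, on which it acts on the left. We write $B(y,t)$ for closed balls, $B_t=B(1,t)$ and $b(t)=|B_t|$. The closed $t$-neighbourhood of a set $Y$ is denoted by $Y^{+t}$. A \emph{path} is a sequence of vertices in which consecutive terms are equal or adjacent.

\subsection{Coarse separation and growth rates}\label{sec:defs}

\begin{definition}[\cite{BGT24}]\label{def:sep}
A family $\cZ$ of subsets \emph{coarsely separates} $G$ if there is $L\ge0$ with the following property. For each $D\ge 0$ there is $Z\in\cZ$ such that two distinct connected components of $G\setminus Z^{+L}$ contain points at distance at least $D$ from $Z$. The \emph{growth rate} of $\cZ$ is
\[
\omega(\cZ)=\limsup_{t\to\infty}\frac1t\log\ \sup_{Z\in\cZ,\ z\in Z}|Z\cap B(z,t)|.
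\]
\end{definition}

For a subgroup $H$ we set $\omega(H)=\omega(\{H\})=\limsup\frac1t\log|H\cap B_t|$. When $H=G$ this is a limit, by submultiplicativity. The F\o lner function $\Fol_G(n)$ is the least size of a non-empty finite set $F$ such that at most $|F|/n$ of its points have a neighbour outside $F$.

\medskip\noindent
\textbf{Convention.} Until the end of Section~\ref{sec:tree}, we fix a coarsely separating family $\cZ$ with constant $L$, a normal subgroup $N$, an integer $\kappa\in\{1,3\}$ and real numbers $s,a$ such that
\begin{equation}\label{eq:standing}
\omega(\cZ)<s,\qquad 2\kappa s<a<\omega(N).
\end{equation}
The value $\kappa=1$ is allowed only when $N=G$. We set
\[
\zeta=\frac{(a-2s)(a-2\kappa s)}{a}>0,
\]
and we let $\mathcal W$ be the set of all translates $gZ^{+L}$ with $g\in G$ and $Z\in\cZ$.

\begin{lemma}\label{lem:growth}
There is $C_1$ such that, for all $W\in\mathcal W$, $y\in G$ and $t\ge0$,
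\[
|W\cap B(y,t)|\le C_1e^{s(t+d(y,W))}\qquad\text{and}\qquad |W\cap B(y,t)|\le C_1e^{2st}.
\]
\end{lemma}

\begin{proof}
We may assume that $W=Z^{+L}$. Choose $z\in Z$ with $d(y,z)\le d(y,W)+L$. Then $W\cap B(y,t)$ lies in the $L$-neighbourhood of $Z\cap B(z,t+d(y,W)+2L)$. Since $\omega(\cZ)<s$, this gives the first bound. The second follows, because the intersection is empty unless $d(y,W)\le t$.
\end{proof}

\subsection{Strides}

\begin{definition}
Let $r\ge1$ be an integer. A \emph{stride of scale $r$} is a random path $\gamma=(\gamma(0),\dots,\gamma(\kappa r))$ with $\gamma(0)=1$ such that:
\begin{itemize}
\item[(S1)] the endpoint $x=\gamma(\kappa r)$ lies in $N$, and $x^{-1}$ has the same law as $x$;
\item[(S2)] $\PP(\gamma(j)=z)\le e^{-a\min(j,r)}$ for every $j$ and every $z\in G$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stride}
There are strides of arbitrarily large scale.
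\end{lemma}

\begin{proof}
For each $g\in G$ fix a geodesic $\beta_g$ from $1$ to $g$, and put $\beta_g(j)=g$ for $j\ge|g|$. Since $a<\omega(G)$, the sequence $b(t)e^{-at}$ is unbounded. Hence there are arbitrarily large integers $t$, which we call \emph{records}, such that $b(t-j)\le e^{-aj}b(t)$ for $0\le j\le t$. Let $t$ be a record and let $g$ be uniform in $B_t$. If $\beta_g(j)=z$, then $g\in B(z,t-j)$. Therefore
\begin{equation}\label{eq:frostman}
\PP(\beta_g(j)=z)\le e^{-aj}\qquad(0\le j\le t).
\end{equation}
If $\kappa=1$ and $N=G$, this shows that $\beta_g$ is a stride of scale $t$.

Now let $\kappa=3$. There are arbitrarily large $r$ with $|N\cap B_r|\ge e^{ar}$. Given such an $r$, take a record $t\ge r$ and $g$ as above, and set $\beta=\beta_g$ and $f=\beta(r)$. Let $n$ be uniform in $N\cap B_r$ and independent of $g$. Put $x=fnf^{-1}$ and
\[
\gamma(j)=\begin{cases}\beta(j)&\text{for } 0\le j\le r,\\ f\beta_n(j-r)&\text{for } r\le j\le 2r,\\ x\beta(3r-j)&\text{for } 2r\le j\le 3r.\end{cases}
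\]
This is a path from $1$ to $x$. Condition (S1) holds because $N$ is normal and $n^{-1}$ has the same law as $n$. In the first range, (S2) is \eqref{eq:frostman}. In the second range, condition on $n$ and apply \eqref{eq:frostman} to $f$. In the third range, condition on $g$ and observe that $\gamma(j)$ then determines $n$.
\end{proof}

We now fix an integer $D\ge1$ such that
\[
C_1\sum_{j\ge D}e^{-(a-2s)j}\le\frac1{400}.
\]
The second estimate in the next lemma is uniform in the starting point, which may even lie on $W$.

\begin{lemma}\label{lem:hit}
Let $\gamma$ be a stride of scale $r$ with endpoint $x$, and let $\gamma'$ be an independent copy of $\gamma$. Let $W\in\mathcal W$ and $y\in G$.
\begin{itemize}
\item[(i)] If $r$ is large enough, independently of $W$ and $y$, and if $d(y,W)\ge D$, then
\[\PP(y\gamma\text{ meets }W)\le \tfrac1{200}.\]
\item[(ii)] For every $\ell\ge0$ there is $C(\ell)$, independent of $r,W,y$, such that for all $c\in B_\ell$,
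\[\PP(yxc\gamma'\text{ meets }W^{+\ell})\le C(\ell)\,r\,e^{-\zeta r}.\]
In particular, the same bound holds for $\PP(yx\in W^{+\ell})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $y\gamma(j)\in B(y,j)$, so only times $j\ge D$ matter. By (S2) and Lemma~\ref{lem:growth}, the probability is at most
\[
C_1\sum_{j=D}^{r}e^{-(a-2s)j}+C_1\kappa r\,e^{-(a-2\kappa s)r}.
\]
The first term is at most $1/400$, and the second tends to $0$.

(ii) By Lemma~\ref{lem:growth}, every ball of radius $t$ contains at most $Ce^{2st}$ points of $W^{+\ell}$. Here and below $C$ may depend on $\ell$. Let $p_j$ be the probability that $yxc\gamma'(j)\in W^{+\ell}$. Conditioning on $x$ gives
\begin{equation}\label{eq:late}
p_j\le Ce^{2sj-a\min(j,r)}.
\end{equation}
If instead we condition on $\gamma'$, the point $yxc\gamma'(j)$ determines $x$ and lies in $B(y,\kappa r+\ell+j)$. Hence
\begin{equation}\label{eq:early}
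p_j\le Ce^{2s(\kappa r+j)-ar}.
\end{equation}
Put $\theta=(a-2\kappa s)/a\in(0,1)$, so that $\zeta=(a-2s)\theta$. For $j\le\theta r$, the exponent in \eqref{eq:early} is at most $(2s\theta-a\theta)r=-\zeta r$. For $\theta r\le j\le r$, the exponent in \eqref{eq:late} is at most $-\zeta r$. For $r\le j\le\kappa r$, it is at most $-a\theta r\le-\zeta r$. Summing over $j$ proves the bound. For the last assertion take $c=1$.
\end{proof}

\subsection{Walls and connectors}

\begin{definition}
A \emph{wall} is a pair $(W,A)$, with $W\in\mathcal W$ and $A\subset G$, such that every path from $A$ to $G\setminus A$ meets $W$. An element $c\in G$ is a \emph{connector} if there is a wall $(W,A)$ with
\[
1\notin A,\qquad c\in A,\qquad d(\{1,c\},W)\ge D.
\]
\end{definition}

Translating a wall, or replacing $A$ by its complement, gives another wall. So if $p$ and $q$ lie on opposite sides of a wall, both at distance at least $D$ from $W$, then $p^{-1}q$ and $q^{-1}p$ are connectors. The next lemma is close to the thickness arguments of \cite[Section~4]{BGT26b}.

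\begin{lemma}\label{lem:connector}
The subgroup $N$ contains a connector.
\end{lemma}

\begin{proof}
Call a point \emph{deep} if it lies at distance at least $D$ from $W$. By Definition~\ref{def:sep}, there is a wall $(W,A)$ with deep points on both sides. Suppose that $N$ contains no connector. Then all the deep points of any given coset of $N$ lie on the same side.

No coset $gN$ is contained in $W^{+D}$. Otherwise the first bound of Lemma~\ref{lem:growth} would give $\omega(N)\le s$, contrary to \eqref{eq:standing}. So each coset $gN$ contains a point $y$ with $d(y,W)\ge D+1$, and we assign to $gN$ the side of its deep points. For $t\in S$, the point $yt$ is deep, lies on the same side as $y$, and belongs to $gtN$ by normality. Thus $gN$ and $gtN$ are assigned the same side. It follows that all deep points of $G$ lie on one side, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
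There are $p_1=1,\ p_2,\ p_3\in N$ such that $p_j^{-1}p_i$ is a connector whenever $i\ne j$.
\end{lemma}

\begin{proof}
Let $c\in N$ be a connector, with wall $(W,A)$. Let $x$ be the endpoint of a stride of large scale. By (S1) and Lemma~\ref{lem:hit}, with positive probability we have
\[
x^{-1}\notin A\qquad\text{and}\qquad d(x^{-1},W)>|c|+D.
\]
Fix such an $x$. Then $x^{-1}$ and $x^{-1}c^{-1}$ lie outside $A$, at distance at least $D$ from $W$. Set $p_2=c$ and $p_3=cxc$. The wall $(W,A)$ separates $p_1$ from $p_2$. The wall $(cxW,cxA)$ separates $p_3$ from both $p_1$ and $p_2$. In each case the points lie at distance at least $D$ from the wall.
\end{proof}

\section{Proof of the main theorem}

Fix $p_1,p_2,p_3$ as in Lemma~\ref{lem:three}. Let $\cC=\{p_j^{-1}p_i: i\ne j\}$, a set of at most six connectors, and choose a wall $(W_c,A_c)$ for each $c\in\cC$. Let $\ell$ be the largest length of an element of $\cC$. Note that $|p_i|\le\ell$, and that $d(1,W_c)\le\ell$ because a geodesic from $1$ to $c$ meets $W_c$.

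Let $\gamma$ be a stride with endpoint $x$, whose scale $r$ is large enough for Lemma~\ref{lem:hit}(i). We set
\[
R=\kappa r+\ell,\qquad \delta=C(\ell)\,r\,e^{-\zeta r}.
\]
A non-empty finite set $F_0\subset N$ is \emph{almost invariant} if
\[
|\{g\in F_0: gt\notin F_0\}|\le |F_0|/9\qquad\text{for every } t\in N\cap B_{\kappa r+2\ell}.
\]
If $N$ is amenable, such a set exists by F\o lner's criterion.

\subsection{Confining the walk}

A stride followed by a fixed connector is not a symmetric step, and it could drift out of every finite set. Having three points $p_i$ lets us avoid this.

\begin{lemma}\label{lem:trap}
If $F_0$ is almost invariant, there is a non-empty set $F\subset N$ with $|F|\le3|F_0|$ such that
\[
\PP(yxc\in F\text{ for some }c\in\cC)\ge\tfrac16\qquad\text{for every }y\in F.
\]
\end{lemma}

\begin{proof}
Let $i,j$ be uniform in $\{1,2,3\}$, with $i,j,x$ independent, and put $t=p_ixp_j^{-1}$. By (S1), $t$ and $t^{-1}$ have the same law. For a finite set $E$, write $Q(E)=\sum_{g\in E}\PP(gt\in E)$. Almost invariance gives $Q(F_0)\ge\frac89|F_0|$. By symmetry, removing a point $g$ from $E$ lowers $Q(E)$ by at most $2\PP(gt\in E)$. Starting from $F_0$, remove one at a time points with $\PP(gt\in E)<\frac49$, where $E$ is the current set. Each removal lowers $Q$ by less than $\frac89$, so the process stops at a non-empty set $F_1$. It satisfies $\PP(gt\in F_1)\ge\frac49$ for all $g\in F_1$.

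For $g\in F_1$ and $i\in\{1,2,3\}$, put
\[
n_i(g)=\sum_{j=1}^3\PP(gp_ixp_j^{-1}\in F_1)\in[0,3].
\]
Then $n_1(g)+n_2(g)+n_3(g)\ge4$, so at least two indices $i$ satisfy $n_i(g)\ge\frac12$. Define
\[
F=\{gp_i: g\in F_1,\ n_i(g)\ge\tfrac12\}.
\]
Let $y=gp_i$ with $n_i(g)\ge\frac12$. With probability at least $\frac16$, we have $yx=g'p_j$ for some $g'\in F_1$ and some $j$. In that case choose $i'\ne j$ with $n_{i'}(g')\ge\frac12$. Then $c=p_j^{-1}p_{i'}$ belongs to $\cC$, and $yxc=g'p_{i'}\in F$.
\end{proof}

\subsection{A branching walk with walls}\label{sec:tree}

\begin{prop}\label{prop:tree}
Let $F_0$ be almost invariant, and let $M,K\ge2$ be integers with $KM\delta\le10^{-4}$. Then $3|F_0|\ge(M/2)^K$. If moreover
\begin{equation}\label{eq:far}
C_1\,M\,b(R)\,e^{2sR}\sum_{k>K}\Big(\frac{2e^{sR}}{M}\Big)^{k-1}\le\frac18,
\end{equation}
then $3|F_0|\ge(M/2)^n$ for every $n$.
\end{prop}

\begin{proof}
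Let $F$ be given by Lemma~\ref{lem:trap}. Consider the rooted tree in which each vertex has $M$ children. Every vertex counts as an ancestor of itself. We assign a random position $y_v\in F$ to each vertex $v$, one level at a time, starting with any position for the root.

Suppose that levels $0,\dots,n$ have been constructed. Independently for each vertex $v$ of level $n+1$, with parent $u$, let $\gamma_v$ be a copy of the stride conditioned on the event that $y_ux_vc\in F$ for some $c\in\cC$. Here $x_v$ is the endpoint of $\gamma_v$. Choose such a connector $c_v$ by a fixed rule, and set
\[
y_v=y_ux_vc_v,\qquad (W_v,A_v)=(y_ux_vW_{c_v},\ y_ux_vA_{c_v}).
\]
The conditioning multiplies probabilities by at most $6$. By construction,
\begin{equation}\label{eq:basic}
y_v\in A_v,\qquad d(y_v,W_v)\ge D,\qquad d(y_u,y_v)\le R,\qquad d(y_u,W_v)\le R.
\end{equation}

Call $v$ \emph{proper} if $y_u\notin A_v$. A \emph{rival} of $v$ is a vertex $w\ne v$ that is a child of an ancestor of $u$. Its \emph{lag} is the number of generations from the parent of $w$ down to $v$. Thus the rivals of lag $1$ are the siblings of $v$, those of lag $2$ are $u$ and its siblings, and there are at most $M$ rivals of each lag.

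We declare the root to be \emph{good}. A vertex $v$ with parent $u$ is \emph{good} if $u$ is good, $v$ is proper, and every proper rival $w$ of $v$ satisfies
\begin{equation}\label{eq:good}
y_v\in A_w\iff w\text{ is an ancestor of }v.
\end{equation}
Whether a vertex of level $n$ is good depends only on levels $0,\dots,n$.

\begin{claim}\label{claim:inj}
Distinct good vertices of the same level have distinct positions.
\end{claim}

Let $v,v'$ be two such vertices. Let $w$ be the child of their last common ancestor that is an ancestor of $v$. It is good, hence proper. We have $y_v\in A_w$, by \eqref{eq:basic} if $w=v$ and by \eqref{eq:good} otherwise. But $w$ is a rival of $v'$ and is not one of its ancestors, so $y_{v'}\notin A_w$. This proves the claim.

\medskip
Let $m_n$ be the expected number of good vertices of level $n$. Then $m_0=1$, and Claim~\ref{claim:inj} gives $m_n\le|F|\le3|F_0|$. It therefore suffices to prove
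\begin{equation}\label{eq:induction}
m_{n+1}\ge\tfrac M2\,m_n
\end{equation}
for all $n<K$, and for all $n$ when \eqref{eq:far} holds.

Say that $v$ \emph{touches} a rival $w$ if the path $y_u\gamma_v$ meets $W_w$ or ends in $W_w^{+\ell}$. If $v$ does not touch $w$, then $y_u$ and $y_v$ lie on the same side of $(W_w,A_w)$. Suppose that $u$ is good and that $w$ is a proper rival of $v$. Then $y_u\in A_w$ exactly when $w$ is an ancestor of $v$. This follows from properness if $w$ is a sibling of $v$, from \eqref{eq:basic} if $w=u$, and from the goodness of $u$ otherwise. Consequently, a child $v$ of a good vertex $u$ is good unless it is improper or touches a rival. We bound the expected number of such children at level $n+1$ in five cases.

\medskip\noindent
\emph{(a) The vertex $v$ is improper.} Then $x_v^{-1}\in A_c$ for some $c\in\cC$. For the unconditioned stride, (S1) and Lemma~\ref{lem:hit}(i) give $\PP(x^{-1}\in A_c)\le\frac1{200}$. So, given levels $0,\dots,n$, this case has probability at most $\frac{36}{200}$. It contributes at most $\frac{36}{200}Mm_n$.

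\medskip\noindent
\emph{(b) The vertex $v$ touches its parent $u$.} Since $d(y_u,W_u)\ge D$, both parts of Lemma~\ref{lem:hit} apply. Given levels $0,\dots,n$, the probability is at most $6(\frac1{200}+\delta)$. This case contributes at most $(\frac6{200}+6\delta)Mm_n$.

\medskip\noindent
\emph{(c) The vertex $v$ touches a sibling $w$.} Then $x_w^{-1}\gamma_v$ meets $W_c^{+\ell}$ for some $c\in\cC$. Given levels $0,\dots,n$, the joint law of $(\gamma_w,\gamma_v)$ is at most $36$ times that of two independent strides. By (S1) and Lemma~\ref{lem:hit}(ii), the probability is at most $216\delta$ for each $w$. This case contributes at most $216\delta M^2m_n$.

\medskip\noindent
\emph{(d) The vertex $v$ touches a rival $w\ne u$ of lag between $2$ and $K$.} Here $n\ge1$. Let $u^-$ be the parent of $u$; we use only that $u^-$ is good. Condition on levels $0,\dots,n-1$, and also on $\gamma_w$ if $w$ is a sibling of $u$. This determines $y_{u^-}$, $W_w$ and the goodness of $u^-$. The conditional law of $(\gamma_u,\gamma_v)$ is at most $36$ times that of two independent strides. The path $y_{u^-}x_uc\gamma_v$ must meet $W_w^{+\ell}$ for some $c\in\cC$, which has probability at most $216\delta$ by Lemma~\ref{lem:hit}(ii). The vertex $u^-$ has $M^2$ grandchildren, each with at most $KM$ such rivals. This case contributes at most $216\delta KM^3m_{n-1}$.

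\medskip\noindent
\emph{(e) The vertex $v$ touches a rival $w$ of lag $k>K$.} The parent $q$ of $w$ is a good vertex of level $n+1-k$. We have $d(y_q,y_u)\le(k-1)R$ and $d(y_u,W_w)\le R$, so
\[
y_u\in\big(W_w\cap B(y_q,kR)\big)^{+R}.
\]
Since $d(y_q,W_w)\le R$, Lemma~\ref{lem:growth} shows that this set has at most $C_1b(R)e^{s(k+1)R}$ points. By Claim~\ref{claim:inj}, once $w$ is fixed, this also bounds the number of possible good vertices $u$. There are $M$ choices of $w$ for each $q$, and $M$ choices of $v$ for each $u$. This case contributes at most
\[
C_1M^2b(R)\sum_{k=K+1}^{n+1}e^{s(k+1)R}\,m_{n+1-k}.
\]

We now prove \eqref{eq:induction} by induction on $n$. The induction hypothesis gives $m_{n+1-k}\le(2/M)^{k-1}m_n$. Hence cases (a) to (d) together contribute at most
\[
\Big(\frac{42}{200}+6\delta+216M\delta+432KM\delta\Big)Mm_n\le\Big(\frac{42}{200}+654KM\delta\Big)Mm_n\le\frac38Mm_n.
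\]
Case (e) does not occur if $n<K$, and it contributes at most $\frac18Mm_n$ if \eqref{eq:far} holds. The good vertices of level $n$ have $Mm_n$ children in expectation, so $m_{n+1}\ge\frac12Mm_n$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (i) fails. Take $\kappa=3$, and choose $s,a$ with $\omega(\cZ)<s<a/10$ and $a<\omega(N)$. Then \eqref{eq:standing} holds, and
\[
\zeta>0.8\cdot0.4\,a>3s.
\]
Suppose instead that (ii) fails. Take $N=G$ and $\kappa=1$, and choose $s,a$ with $\omega(\cZ)<s<a/4$ and $a<\omega(G)$. Then \eqref{eq:standing} holds, and
\[
\zeta-s=\frac{(a-s)(a-4s)}{a}>0.
\]

In both cases we can fix $\tau$ with $\kappa s<\tau<\zeta$. Let $r$ range over the scales given by Lemma~\ref{lem:stride}, and put $M=\lceil e^{\tau r}\rceil$. The constants $C_1$, $\ell$ and $C(\ell)$ do not depend on $r$. With $\lambda=(\tau-\kappa s)/2$ and a suitable constant $\mu>0$, for large $r$ we have
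\[
\frac{2e^{sR}}{M}\le e^{-\lambda r}\le\frac12,\qquad C_1Mb(R)e^{2sR}\le e^{\mu r}.
\]
Fix an integer $K\ge2$ with $K\lambda>\mu$. The left-hand side of \eqref{eq:far} is at most $2e^{(\mu-K\lambda)r}$, which tends to $0$. Also $KM\delta\to0$, because $\tau<\zeta$. So for large $r$ both hypotheses of Proposition~\ref{prop:tree} hold, and $M>2$. Since $N$ is amenable, there is an almost invariant finite set $F_0$. The proposition gives $3|F_0|\ge(M/2)^n$ for all $n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $2\omega(\cZ)<\omega(G)$. Take $N=G$ and $\kappa=1$, and choose $s,a$ satisfying \eqref{eq:standing}. Let $r$ be a large scale given by Lemma~\ref{lem:stride}. Let $F_0$ be a set realising $\Fol_G(9(r+2\ell))$. For $t\in G$, the number of $g\in F_0$ with $gt\notin F_0$ is at most $|t|$ times the number of points of $F_0$ with a neighbour outside $F_0$. So $F_0$ is almost invariant. Apply the first assertion of Proposition~\ref{prop:tree} with $M=4$ and $K=\lfloor e^{\zeta r/2}\rfloor$. This is allowed for large $r$, and it gives
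\[
3\,\Fol_G(9(r+2\ell))\ge2^{\lfloor e^{\zeta r/2}\rfloor}
\]
for infinitely many $r$. This contradicts the hypothesis on $\Fol_G$.
\end{proof}

\section{Applications to groups and symmetric spaces}

\subsection{Proofs of the corollaries and an example}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:main}, it suffices to find an amenable normal subgroup $N$ with $\omega(N)>0$. In the first case take $N=G$.

In $A\wr B$, take $N=\bigoplus_BA$. Along a geodesic of length $k$ in $B$, give each lamp either the trivial value or a fixed non-trivial one. This yields at least $2^k$ elements of $N$ of length $O(k)$.

In $\mathbb{Z}^n\rtimes\Gamma$, take $N=\mathbb{Z}^n$. Determinants are $\pm1$, so some $T\in\Gamma$ has an eigenvalue $\lambda$ with $|\lambda|\ge2$. Choose a complex linear form $\varphi$ with $\varphi\circ T=\lambda\varphi$, and $v\in\mathbb{Z}^n$ with $\varphi(v)\ne0$. The $2^k$ sums $\sum_{i<k}\varepsilon_iT^iv$, with $\varepsilon_i\in\{0,1\}$, have distinct images under $\varphi$ and word length $O(k)$.
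\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:waist}]
Choose $p,q\in G$ whose images are far apart, and let $m$ be the midpoint of $[f(p),f(q)]$. Every path from $p$ to $q$ meets $f^{-1}(B(m,1))$, and both $p$ and $q$ are far from this set. So the preimages of unit balls coarsely separate $G$. A codimension-one subgroup coarsely separates $G$ by definition. In both cases apply Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{ex}\label{ex:lamp}
Let $G=\mathbb{Z}/2\wr\mathbb{Z}$. Let $t$ be the shift, let $\sigma$ be the lamp at the origin, and take $S=\{t,\sigma t\}^{\pm1}$. Think of the lamps as placed on the edges of $\mathbb{Z}$. Each generator moves the cursor across one edge and may switch the lamp on that edge. The subgroup $Z$ of elements with cursor at $0$ coarsely separates $G$. A closed walk of length at most $r$ stays in an interval of length $\lfloor r/2\rfloor$ containing $0$, so $|Z\cap B_r|\le(r+1)2^{r/2}$. Positive words in $t$ and $\sigma t$ are distinct, so $\omega(G)\ge\log2$. Hence $\omega(Z)\le\omega(G)/2$, and equality holds in Theorem~\ref{thm:sharp}.
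\end{ex}

\subsection{Symmetric spaces}

Let $X$ be as in Theorem~\ref{thm:sym}. Definition~\ref{def:sep} applies to $X$, with $\vol(Z^{+1}\cap B(z,t))$ in place of $|Z\cap B(z,t)|$. Write $X=\mathbf G/\mathbf K$, where $\mathbf G$ is the identity component of the isometry group and $\mathbf K$ is the stabiliser of a point $o$. Let $\mathfrak a^+\subset\mathfrak a$ be a Weyl chamber in a Cartan subspace, and identify $\mathfrak a$ with its dual using the metric. Let $\Sigma^+$ be the set of positive restricted roots, with multiplicities $m_\alpha$, and put $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. Let $\mathbf P$ be the corresponding minimal parabolic subgroup and $\mathbf U$ its unipotent radical.

In the polar coordinates $k\exp(H)o$, the volume is a constant multiple of $J(H)\,dk\,dH$, where $dk$ is the Haar probability measure on $\mathbf K$ and
\[
J(H)=\prod_{\alpha\in\Sigma^+}(\sinh\alpha(H))^{m_\alpha};
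\]
see \cite[Chapter~I, \S5]{Hel}. In particular $h=2|\rho|$. The unit vector $H_0=\rho/|\rho|$ lies in the open chamber, and we put $a_t=\exp(tH_0)$.

\begin{lemma}\label{lem:roots}
Every simple root $\alpha$ satisfies $\alpha(H_0)\le h/2$.
\end{lemma}

\begin{proof}
We must show that $\langle\alpha,\rho\rangle\le|\rho|^2=\frac12\sum_{\beta\in\Sigma^+}m_\beta\langle\beta,\rho\rangle$. All terms of the sum are positive, so this is clear if $m_\alpha\ge2$. If $m_\alpha=1$, then the highest root $\beta$ of the irreducible factor containing $\alpha$ is different from $\alpha$, because this factor is not $\mathbb{H}^2$. Since $\langle\beta,\rho\rangle\ge\langle\alpha,\rho\rangle$, the terms of $\alpha$ and $\beta$ suffice.
\end{proof}

\begin{lemma}\label{lem:polar}
Let $\cZ$ be a family of subsets of $X$ with $\omega(\cZ)<s$. For every $c\ge0$ there is $C$ such that, for all $Z\in\cZ$, $g\in\mathbf G$ and $t\ge1$, the measure of
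$\{k\in\mathbf K: d(gka_to,Z)\le c\}$ is at most
\[
Ce^{-ht}\min\big(e^{s(t+d(go,Z))},\,e^{2st}\big).
\]
\end{lemma}

\begin{proof}
After translating $Z$, we may assume that $g=1$. If $k$ belongs to the set in question, and if $H\in\mathfrak a^+$ satisfies $|H-tH_0|\le1$, then $k\exp(H)o\in Z^{+(c+1)}\cap B(o,t+1)$. The integral of $J$ over these $H$ is at least a constant times $e^{ht}$. So the measure is at most a constant times $e^{-ht}\vol(Z^{+(c+1)}\cap B(o,t+1))$. This volume is bounded as in Lemma~\ref{lem:growth}, using a maximal $2$-separated subset of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\emph{Lower bound.} Suppose that $\cZ$ coarsely separates $X$, with constant $L$, and that $\omega(\cZ)<s<h/2$. Choose $Z\in\cZ$ and points $g_0o,\ g_1o$ in distinct components of $X\setminus Z^{+L}$, both very far from $Z$. Let $A$ be the component containing $g_1o$.

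The bound $Ce^{-(h-2s)t}$ of Lemma~\ref{lem:polar} is summable over integers $t$. This has two consequences. First, by the Borel--Cantelli lemma, the set
\[
E=\{g\in\mathbf G: d(ga_to,Z)\to\infty\text{ as }t\to\infty\}
\]
contains $gk$ for every $g$ and almost every $k$. For $g\in E$, put $f(g)=1$ if $ga_to\in A$ for all large $t$, and $f(g)=0$ otherwise. Second, if the points $g_io$ are far enough from $Z$, then the whole ray $t\mapsto g_ika_to$ avoids $Z^{+L}$ for a set of $k$ of positive measure. For these $k$ we have $f(g_ik)=i$ almost surely.

For $p\in\mathbf P$, the rays $ga_to$ and $gpa_to$ stay at bounded distance. So $E$ and $f$ are right $\mathbf P$-invariant. For each $g$, the map $k\mapsto gk\mathbf P$ sends $dk$ to the Lebesgue class on $\mathbf G/\mathbf P$. It follows that $f$ is not almost everywhere constant on $\mathbf G$.

Let $\alpha$ be a simple root and let $Y\in\mathfrak g_{-\alpha}$. We show that $f(g\exp Y)=f(g)$ for almost every $g$. The curve
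\[
\eta_{g,t}(\tau)=g\exp(\tau Y)a_to=ga_t\exp\big(\tau e^{t\alpha(H_0)}Y\big)o,\qquad 0\le\tau\le1,
\]
has constant speed $O(e^{t\alpha(H_0)})$. So it lies within distance $1$ of its values at $O(e^{t\alpha(H_0)})$ parameters $\tau$, which can be chosen independently of $g$. Let $Q\subset\mathbf G$ be compact, and let $Q'$ be a compact right $\mathbf K$-invariant set containing $Q\exp([0,1]Y)$. The Haar measure of $\mathbf G$ is bi-invariant, and $d(go,Z)$ is bounded on $Q'$. Hence Lemma~\ref{lem:polar} gives, uniformly in $\tau$,
\[
\begin{aligned}
&\mathrm{Haar}\{g\in Q: d(\eta_{g,t}(\tau),Z)\le L+1\}\\
&\qquad\le\mathrm{Haar}\{g\in Q': d(ga_to,Z)\le L+1\}=O(e^{(s-h)t}).
\end{aligned}
\]
Thus the set of $g\in Q$ for which $\eta_{g,t}$ meets $Z^{+L}$ has measure $O(e^{(\alpha(H_0)+s-h)t})$. This tends to $0$ by Lemma~\ref{lem:roots}. If $g$ and $g\exp Y$ lie in $E$ and $f$ takes different values on them, then $\eta_{g,t}$ meets $Z^{+L}$ for all large $t$. By Fatou's lemma, such $g$ form a null set.

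The elements of $\mathbf G$ whose right translations preserve $f$ almost everywhere form a subgroup. It contains $\mathbf P$ and $\exp\mathfrak g_{-\alpha}$ for every simple root $\alpha$, and these generate $\mathbf G$. So $f$ is almost everywhere constant, a contradiction.

\medskip\noindent
\emph{Upper bound.} Define a Busemann function by $\beta(u\exp(H)o)=-\langle H,H_0\rangle$ for $u\in\mathbf U$ and $H\in\mathfrak a$, and let $Z=\beta^{-1}(0)$. Since $\beta$ is $1$-Lipschitz and unbounded in both directions, $Z$ coarsely separates $X$. The group $\mathbf U\exp(\ker\rho)$ acts transitively on $Z$, so it suffices to consider balls centred at $o$. The Harish-Chandra function
\[
\Xi(y)=\int_{\mathbf K}e^{-|\rho|\beta(ky)}\,dk
\]
satisfies $\Xi(\exp(H)o)\le C(1+|H|)^de^{-\rho(H)}$ for $H\in\mathfrak a^+$, for some constants $C,d$; see \cite[\S4.6]{GV}. We have $|\beta|\le1$ on $Z^{+1}$, and $J(H)\le e^{2\rho(H)}$. Therefore
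\[
\begin{aligned}
\vol(Z^{+1}\cap B(o,t))&\le e^{|\rho|}\int_{B(o,t)}e^{-|\rho|\beta}=e^{|\rho|}\int_{B(o,t)}\Xi\\
&\le C'(1+t)^{d+\dim\mathfrak a}\,e^{|\rho|t}.
\end{aligned}
\]
So the growth rate of $Z$ is at most $|\rho|=h/2$.
\end{proof}

\end{document}
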